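# Efficient R&D Networks with Endogenous Effort

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which networks of research partnerships maximize welfare in the Cournot model of Goyal and Moraga-González (2001), where $n$ identical firms choose research effort $e$ at cost $\gamma e^2$ and share the results with their partners. Earlier welfare rankings cover regular networks or very small industries. We optimize over all networks, assuming $\gamma\ge 3(n+1)/5$. For every even $n$, a network is efficient if and only if each firm has $n/2$ partners. For large odd $n$, the unique efficient network is the balanced complete bipartite graph until $\gamma$ reaches about $n^2/4$. Beyond that point, efficient networks are regular except for at most one firm. The main tool is a bound on the variance of Bonacich centrality that holds in every network. The constant $3/5$ cannot be lowered below $1/2$.

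**JEL Codes:** D43, D85, L13, L14, O32

## 1 Introduction

Firms that compete for customers often cooperate in research. Such partnerships multiplied in the last decades of the twentieth century, especially in high-technology industries (Hagedoorn, 2002). Their effect on welfare is ambiguous. A partnership spreads each discovery over more output, but it also hands the discovery to a rival, which weakens the incentive to make it.

Goyal and Moraga-González (2001) introduced the standard model of this trade-off. Firms form bilateral links, choose research effort, and then compete in quantities. They show that the complete network is pairwise stable, although among *regular* networks, where all firms have the same number of partners, welfare peaks at an intermediate degree. They analyze irregular networks for three firms. To our knowledge, the efficient networks for a general number of firms have not been determined.

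Should a planner treat identical firms identically? There is good reason for doubt. Holding average marginal cost fixed, Cournot welfare rises with the variance of marginal costs, because output moves to cheaper producers (Salant and Shaffer, 1999). An irregular network creates such variance. Effort then amplifies it, since larger firms gain more from cutting costs. The difficulty is to control this feedback in all networks at once.

Our first result (Proposition 2) does so. Market shares are proportional to Bonacich centralities, and we bound their variance by the dispersion of degrees, weighted by market share. The same weighted dispersion measures the research that the industry loses when degrees are uneven. Gain and loss can therefore be compared directly.

Second, we solve the planner's problem for every even number $n$ of firms (Proposition 3). If the research cost parameter satisfies $\gamma\ge 3(n+1)/5$, the efficient networks are exactly the regular networks of degree $n/2$. When links can have any intensity, efficient networks are regular for all $n$ (Proposition 4).

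Third, we show that parity changes the answer (Proposition 5). For large odd $n$, the planner divides the industry into two groups whose sizes differ by one and links firms only across groups. This network is uniquely efficient until $\gamma$ is about $n^2/4$, where the optimum jumps to a network that is regular except for at most one firm.

Finally, a lower bound on $\gamma$ of order $n$ is necessary. If $\gamma/(n+1)$ is fixed between $1/4$ and $1/2$ and $n$ is large, a network that isolates a positive fraction of firms beats every regular network (Proposition 6). We do not characterize efficient networks for $\gamma<3(n+1)/5$ or for small odd $n$.

**Related Literature -** Besides Goyal and Moraga-González (2001), the closest paper is Alghamdi (2017). It studies the best regular network as the industry grows and compares irregular networks for three and four firms. Zirulia (2005) and the preprint *The R&D Productivity Puzzle* (2025) extend the model to heterogeneous firms.

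Efficient networks are known in two neighboring settings, and there they are typically concentrated. When each link lowers costs by an exogenous amount, Westbrock (2010) obtains dominant groups and interlinked stars. In games of local complementarities with costly links, Belhaj, Bervoets and Deroïan (2016) obtain nested split graphs. Here each additional partner lowers a firm's return to research, and this pushes degrees together.

The connection between equilibrium play and Bonacich centrality is due to Ballester, Calvó-Armengol and Zenou (2006). König, Liu and Zenou (2019) apply it to R&D alliances. The welfare value of cost dispersion is the insight of Salant and Shaffer (1999). Leahy and Neary (2005) give second-order conditions under which a research joint venture nonetheless treats its members symmetrically. Our comparison is global and the choice variable is a network.

**Roadmap -** Section 2 sets up the model and bounds the dispersion of market shares. Section 3 gives conditions under which regular networks are efficient. Section 4 treats an odd number of firms, Section 5 considers cheap research, and Section 6 concludes. The Appendix contains the proofs.

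## 2 The Model

### 2.1 Basic Setup

There are $n\ge2$ firms. A network is a symmetric matrix $\mathbf G$ with zero diagonal, where $g_{ij}=1$ if $i$ and $j$ are partners and $g_{ij}=0$ otherwise. Firm $i$ has degree $d_i=\sum_jg_{ij}$. Links are free, and research does not spill over to non-partners.

Given $\mathbf G$, firms simultaneously choose efforts $e_i\ge0$ at cost $\gamma e_i^2$. Firm $i$'s marginal cost is then
$$c_i=\bar c-e_i-\sum_jg_{ij}e_j .$$
After observing these costs, firms choose quantities $q_i\ge0$. Inverse demand is $P=\bar c+1-Q$, where $Q=\sum_iq_i$ and the intercept is a normalization. Only efforts and quantities are subject to sign constraints. Equilibrium costs and prices are positive whenever $\bar c\ge1$.

We study subgame-perfect equilibria in pure strategies. Welfare is consumer surplus plus profits,
$$W(\mathbf G)=\frac{Q^2}{2}+\sum_i\big[(P-c_i)q_i-\gamma e_i^2\big],$$
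and a network is *efficient* if it maximizes $W$ over all networks on $n$ firms.

It is convenient to define
$$N=n+1,\qquad \kappa=\frac{N}{4\gamma},\qquad s_i=\frac{2d_i-(n-1)}{N}\in(-1,1).$$
Thus $\kappa$ measures how cheap research is, and $s_i$ measures how far firm $i$ is from partnering with half of its rivals. For a vector $f$ we write $\langle f\rangle=\frac1n\sum_if_i$, $\|f\|=\langle f^2\rangle^{1/2}$ and $\|f\|_1=\langle|f|\rangle$. Products and quotients of vectors are taken coordinatewise, and scalars are identified with constant vectors.

### 2.2 Equilibrium and Welfare

**Assumption 1.** $\gamma>(n+1)/4$, that is, $\kappa<1$.

Let $x_i=nq_i/Q$ be firm $i$'s size relative to the average, so that $\langle x\rangle=1$. Define
$$\mathbf M=\frac{2\kappa}{N}(\mathbf I+\mathbf G)\operatorname{diag}(1-s),\qquad z=(1-s)x,\qquad V=\|x-1\|^2,\qquad L=\langle xs^2\rangle .$$

**Proposition 1 (Equilibrium).** *Under Assumption 1, every network has a unique equilibrium, and all firms produce. Relative sizes satisfy*
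$$x=\varphi+\mathbf Mx,\qquad \varphi=1-\kappa+\kappa L, \tag{1}$$
*and welfare is*
$$W=\frac{nF}{(n+\varphi)^2},\qquad F=\frac n2+1+V-\frac{\kappa}{N}\langle z^2\rangle . \tag{2}$$

By (1), sizes are proportional to the Bonacich centralities $(\mathbf I-\mathbf M)^{-1}\mathbf 1$, and $x_i\ge1-\kappa$. Efforts are proportional to $z$.

Equation (2) separates three effects of the network. The first works through $L$. Firm $i$'s research reaches $d_i+1$ firms, while its effort per unit of output is proportional to $n-d_i$. The product is proportional to $1-s_i^2$, so $L$ measures forgone cost reduction. The second effect is the gain $V$ from unequal firm sizes. The third is the cost of research, which carries the small weight $\kappa/N$.

### 2.3 The Dispersion of Market Shares

The planner wants $V$ large and $L$ small, but $V>0$ requires unequal degrees. We now bound the terms of this trade-off.

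**Assumption 2.** $\gamma\ge3(n+1)/5$, that is, $\kappa\le5/12$.

**Proposition 2 (Dispersion Bound).** *Under Assumption 2, let $\sigma\in[0,1/N]$ and $m=1-\sigma$. Every network satisfies*
$$\Big(1+\frac{m^3}{240}\Big)V\le\kappa m\,\big\langle x(s-\sigma)^2\big\rangle . \tag{3}$$

The bound is not an approximation around regular networks. It applies equally to stars and to networks with isolated firms. The proof splits a firm's size advantage into a part due to its number of partners and a part due to their efforts. A firm can do no better than to partner with every hard-working rival and no other, so the second part is controlled by the mean absolute deviation of effort.

## 3 Efficiency of Regular Networks

**Proposition 3 (Even Number of Firms).** *Under Assumption 2, let $n$ be even. A network is efficient if and only if every firm has exactly $n/2$ partners.*

Only degrees matter. For instance, the complete bipartite network with equal sides is efficient, and so are two equal cliques joined by a perfect matching. The complete network, which is pairwise stable, has about twice the efficient number of links.

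To see where the degree $n/2$ comes from, let the planner choose any link intensities $g_{ij}=g_{ji}\in[0,1]$. Propositions 1 and 2 remain valid, with the same proofs.

**Proposition 4 (Partial Links).** *Under Assumption 2, for every $n$ there is a number $d^*\in\big(\frac{n-1}2,\frac n2\big)$ such that a weighted network maximizes welfare among weighted networks if and only if $d_i=d^*$ for all $i$.*

Cost reduction alone is greatest at degree $(n-1)/2$. Slightly more sharing has only a second-order effect on cost reduction and saves research expenditure. The proof shows that $d^*=n/2-O(1/n)$.

## 4 An Odd Number of Firms

When $n$ is odd, $d^*$ lies almost halfway between two integers. The planner can then mix the degrees $(n-1)/2$ and $(n+1)/2$ at little cost, and the gain from dispersion decides how to arrange them.

Let $\mathbf K$ be the complete bipartite network with sides of sizes $(n-1)/2$ and $(n+1)/2$. We identify networks that differ only by relabeling. Call a network *quasi-regular* in either of two cases:

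- $n\equiv1\pmod4$ and all degrees equal $(n-1)/2$.
- $n\equiv3\pmod4$, one degree equals $(n+1)/2$, and all others equal $(n-1)/2$.

Quasi-regular networks exist for every odd $n$. The exceptional firm in the second case is needed to make the sum of degrees even.

**Proposition 5 (Odd Number of Firms).** *There are an integer $n_0$ and a sequence $\epsilon_n\to0$ such that, for all odd $n\ge n_0$ and all $\gamma$ satisfying Assumption 2:*

1. *Every efficient network is either $\mathbf K$ or quasi-regular.*
2. *If $\gamma<(1-\epsilon_n)n^2/4$, then $\mathbf K$ is the unique efficient network.*
3. *If $\gamma>(1+\epsilon_n)n^2/4$, then every efficient network is quasi-regular.*

In $\mathbf K$, a firm on the smaller side has two advantages. It has one more partner, and all its partners are firms with fewer links, which do more research. The two advantages add up and make sizes unequal.

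The jump occurs because this gain is convex. Suppose research is expensive and a fraction $\rho\le1/2$ of firms have the higher degree. In suitable units, and to leading order, the gain from dispersion is at most $\kappa N(\rho+2\rho^2)$ and the loss is $2\rho$. The bound is attained at $\rho=0$ and $\rho=1/2$, so one of these is optimal. They tie when $\kappa N=1$, that is, when $\gamma\approx n^2/4$.

Small industries can behave differently. With $n=5$ and $\gamma=3.6$, the ring yields $W\approx0.5502$ and $\mathbf K$ yields $W\approx0.5501$.

## 5 Cheap Research and Exclusion

When research is cheaper, size differences feed back more strongly into effort, and dispersion can be worth its cost.

**Proposition 6 (Exclusion).** *Fix $\kappa\in(1/2,1)$, so that $\gamma/(n+1)\in(1/4,1/2)$. For large $n$, every regular network is dominated by a network in which a fixed positive fraction of firms are isolated. Moreover, $V$ is bounded away from zero on efficient networks.*

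An isolated firm spreads no research. But it is also small, so little research is lost, and its customers move to firms with lower costs. Proposition 6 shows that the constant $3/5$ in Assumption 2 cannot be replaced by any constant below $1/2$.

## 6 Concluding Remarks

When $\gamma\ge3(n+1)/5$, efficiency requires each firm to share its research with about half of the industry. For even $n$ nothing else matters. For large odd $n$, the indivisibility of links selects a single bipartite network over a wide range of research costs.

Several questions remain. We have not made $n_0$ explicit, and for $n\equiv3\pmod 4$ we do not rank the quasi-regular networks among themselves. We conjecture that $1/2$ is the correct asymptotic constant in Assumption 2. We also conjecture that below it, under Assumption 1, efficient networks consist of a nearly regular group together with isolated firms.

## Appendix A: Proofs

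Throughout, $\mathbf H=\mathbf I+\mathbf G$ and $\mathbf J$ is the matrix of ones. Note that $\frac2N\mathbf H\mathbf 1=1+s$.

### A.1 Proof of Proposition 1

Let $r=\mathbf He$ and $p=1-Q$. The quantity subgame has the unique equilibrium
$$q_i=(p+r_i)_+,\qquad p+\sum_j(p+r_j)_+=1,$$
and firm $i$ earns $q_i^2-\gamma e_i^2$. If all firms produce, then $p=\hat p:=(1-\sum_jr_j)/N$ and $\partial q_i/\partial e_i=(1-s_i)/2$. The first-order conditions $e=(1-s)q/(2\gamma)$ then give $q=p+\mathbf Mq$.

The matrix $\mathbf M$ is nonnegative with column sums $\kappa(1-s_j^2)<1$. Hence $\beta=\sum_{k\ge0}\mathbf M^k\mathbf 1$ converges, and the unique solution is $q=p\beta$ with $p=1/(1+\sum_i\beta_i)>0$.

*Existence.* At any effort profile $p\le\hat p$, so firm $i$ earns at most $(\hat p+r_i)^2-\gamma e_i^2$. This bound is strictly concave in $e_i$, because $\gamma>N/4\ge n^2/N^2$. At the candidate it is stationary and equals the true profit. Hence no deviation pays.

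*Uniqueness.* Take any equilibrium. Let $I$ be the nonempty set of producing firms, and let $k_i=\sum_{j\in I}H_{ij}$. If $e_i>0$, then $i\in I$. As $e_i$ falls slightly, the producing firms form a fixed set $I'\supseteq I$, and $q_i$ has slope
$$1-\frac{\sum_{j\in I'}H_{ij}}{|I'|+1}\le1-\frac{k_i}N .$$
Optimality gives $\gamma e_i\le(1-k_i/N)q_i$, and so $k_ie_i\le\kappa q_i$ for every $i$. Therefore
$$Q=|I|p+\sum_ik_ie_i\le|I|p+\kappa Q,$$
which forces $p>0$. All firms produce, zero effort is not optimal, and the first-order conditions hold.

Finally, put $\varphi=np/Q$. Then $x=\varphi+\mathbf Mx$, and averaging gives $1=\varphi+\kappa(1-L)$. From $p=1-Q$ we get $q=x/(n+\varphi)$. Substituting into $W=Q^2/2+\sum_i(q_i^2-\gamma e_i^2)$ gives (2). ∎

### A.2 Proof of Proposition 2

Put $y=x-1$, $\eta=s-\sigma$, $D=\langle x\eta^2\rangle$, $Y=\langle y^2/x\rangle$ and $\zeta=z-m=my-x\eta$. Since $\mathbf Mx=\frac{2\kappa}N\mathbf H(m+\zeta)$, equation (1) reads
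$$y=\kappa m\eta+\frac\kappa N(2\mathbf H-\mathbf J)\zeta+\text{constant}.$$
The entries of $2\mathbf H-\mathbf J$ lie in $[-1,1]$, and $n/N\le m$. Multiplying by $y$ and averaging, with $\langle y\rangle=0$, gives
$$V\le\kappa m\big(\langle y\eta\rangle+\|y\|_1\|\zeta\|_1\big).$$
By Cauchy–Schwarz and $\langle x\rangle=1$,
$$\|\zeta\|_1^2\le\langle\zeta^2/x\rangle=m^2Y-2m\langle y\eta\rangle+D .$$
Combining these with $2m\|y\|_1\|\zeta\|_1\le m^2\|y\|_1^2+\|\zeta\|_1^2$, the terms in $\langle y\eta\rangle$ cancel:
$$2V\le\kappa m^2\big(Y+\|y\|_1^2\big)+\kappa D .$$

Let $y_\pm$ be the positive and negative parts of $y$, and let $V_\pm=\|y_\pm\|^2$. Since $x\ge7/12$, we have $Y\le\frac{12}7V_-+V_+$. Since $\langle y_+\rangle=\langle y_-\rangle$,
$$\|y\|_1^2=\langle0.822\,y_-+1.178\,y_+\rangle^2\le0.822^2\,V_-+1.178^2\,V_+ .$$
Adding gives $Y+\|y\|_1^2\le2.39\,V$. As $2.39\,\kappa\le239/240$,
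$$\kappa mD\ge\Big(m(2-m^2)+\frac{m^3}{240}\Big)V .$$
Finally, $m(2-m^2)-1=(1-m)(m^2+m-1)\ge0$, because $2/3\le m\le1$. ∎

### A.3 Proof of Propositions 3 and 4

Fix a reference network $\mathbf G^0$ with $F^0>0$, and put $\nu=2F^0/(n+\varphi^0)$. By (2) and the convexity of $(n+\varphi)^2$,
$$W(\mathbf G)\ge W(\mathbf G^0)\quad\Longrightarrow\quad F-\nu\kappa L\ge F^0-\nu\kappa L^0 . \tag{4}$$
Let $\mathbf G^0$ be regular with $s\equiv\sigma\in[0,1/N]$. Then $x^0=1$ and
$$\nu=\frac{n+2-2\kappa m^2/N}{n+1-\kappa+\kappa\sigma^2}\ge1\ge m .$$
Let $\mu=\langle x\eta\rangle$, with $\eta$ and $D$ as in A.2. We have $L-L^0=D+2\sigma\mu$. Also $\langle z\rangle=m-\mu$, so $\langle z^2\rangle\ge m^2-2m\mu$. Thus $W(\mathbf G)\ge W(\mathbf G^0)$ implies
$$V+\frac{2\kappa m}N\mu\ge\nu\kappa(D+2\sigma\mu). \tag{5}$$
In each case we deduce that $V\ge\kappa mD$. By (3), this forces $V=D=0$, so $s\equiv\sigma$. All networks with $s\equiv\sigma$ have the same welfare by (2), so this suffices.

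*Even $n$.* Take $\sigma=1/N$, which corresponds to degree $n/2$. Every $Ns_i$ is an odd integer, so $D+2\sigma\mu=L-N^{-2}\ge0$. We may therefore replace $\nu$ by $m$ in (5), which gives $V\ge\kappa mD$.

*Partial links.* Equal weights on all links realize any $\sigma\in[0,1/N]$. The continuous function $\nu\sigma-m/N$ of $\sigma$ is negative at $0$ and positive at $1/N$. At a zero, (5) gives $V\ge\nu\kappa D\ge\kappa mD$. The corresponding degree is $d^*=(n-1+N\sigma)/2$, where $N\sigma=m/\nu=1-O(1/n)$. ∎

### A.4 Proof of Proposition 5

Take any sequence of odd $n\to\infty$, with parameters $\kappa\le5/12$ and efficient networks $\mathbf G$. We pass to subsequences freely, and assume $\kappa N\to\lambda\in[0,\infty]$. Since $\kappa N=N^2/(4\gamma)$, it suffices to show that one of the following holds along a subsequence:

- $\lambda\ge1$ and $\mathbf G=\mathbf K$.
- $\lambda\le1$ and $\mathbf G$ is quasi-regular.

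Let $\mathbf R$ denote a quasi-regular network.

**Step 1: Rescaling.** Put $h=N/2$ and
$$a=hs=d-(h-1),\qquad b=a-\tfrac12,\qquad\xi=\frac h\kappa(x-1),\qquad w=h(1-z).$$
The vector $a$ has integer entries, which lie in $\{0,1\}$ for $\mathbf K$ and $\mathbf R$.

Let $\mathbf S=(\mathbf J-2\mathbf G)/n$, the Seidel matrix of $\mathbf G$ up to its diagonal and scale. Its entries are $\pm1/n$, so
$$|(\mathbf Sf)_i|\le\|f\|_1\le\|f\|\quad\text{for every } f.$$
Also $\mathbf S\mathbf 1=-2b/n$. Equation (1) and the definition of $z$ become
$$\xi=a+\frac nN\mathbf Sw-\frac2Nw+\text{constant},\qquad w=xa-\kappa\xi,\qquad\langle\xi\rangle=0 . \tag{6}$$
Up to a term independent of the network, $\frac{h^2}\kappa(F-\nu\kappa L)$ equals
$$\Omega=\kappa X-\langle xa(a-1)\rangle-\frac TN,\qquad X=\|\xi\|^2,\qquad T=\langle w^2+\theta xa^2\rangle, \tag{7}$$
where $\theta=N(\nu-1)$. By (4), $\Omega(\mathbf G)\ge\Omega(\mathbf G^0)$ when both sides use the value of $\theta$ belonging to $\mathbf G^0$.

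Any sequence of networks with $\langle xa^2\rangle=O(1)$ satisfies
$$\|a\|=O(1),\qquad\max_i|x_i-1|=o(1),\qquad\|\xi\|+\|w\|=O(\|a\|). \tag{8}$$
The first claim follows from $x\ge7/12$. For the second, (3) with $\sigma=0$ gives $(x_i-1)^2\le nV\le n\kappa L=O(1/n)$. For the third, (6) gives $\|\xi\|\le\|a\|+(1+1/N)\|w\|$ and $\|w\|\le(1+o(1))\|a\|+\kappa\|\xi\|$.

In particular, (8) holds for $\mathbf K$ and $\mathbf R$. By (2), both have $\theta=1+\kappa+O(1/n)$, and so $\Omega(\mathbf R)\ge-O(1/n)$. For $\mathbf G$, inequality (3) gives $\kappa X\le\frac{240}{241}\langle xa^2\rangle$. Hence
$$-O(1/n)\le\Omega(\mathbf G)\le-\tfrac1{241}\langle xa^2\rangle+\langle xa^2\rangle^{1/2},$$
and (8) holds for $\mathbf G$ too.

**Step 2: Distance from a complete bipartite network.** Let $A=\{i:a_i\ge1\}$ have indicator $\alpha$. Put
$$\chi=2\alpha-1,\qquad\rho=\langle\alpha\rangle,\qquad\Gamma=\langle a(a-1)\rangle,\qquad\omega=\frac{1-\kappa}{2(1+\kappa)}\ge\frac7{34}.$$
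Since $a$ is integral, $\|a-\alpha\|_1\le\|a-\alpha\|^2\le\Gamma$ and $\|a^2-\alpha\|_1\le2\Gamma$. Also $4\|b\|^2=1+4\Gamma$.

Let $B_{ij}=1$ if $\mathbf G$ differs at the pair $ij$ from the complete bipartite network with sides $A$ and $A^c$, and let $B_{ij}=0$ otherwise. Put $\Delta_i=\frac1n\sum_jB_{ij}$ and $\Delta=\frac1n\sum_i\Delta_i$. Then $S_{ij}=\chi_i\chi_j(1-2B_{ij})/n$.

We need two facts about the quadratic form
$$\mathcal D(u)=\|u-\mathbf Su\|^2+2\big(\|u\|^2-\|\mathbf Su\|^2\big),$$
both of whose terms are nonnegative.

First, for any $u$, the system $\xi'=b'+\mathbf Su$, $u=b'-\kappa\xi'$ has the solution $\xi'=(u+\mathbf Su)/(1-\kappa)$, $b'=(u+\kappa\mathbf Su)/(1-\kappa)$. Expanding,
$$4\|b'\|^2-(1+\kappa)^2\|\xi'\|^2=\|u-\mathbf Su\|^2+\frac{2+2\kappa}{1-\kappa}\big(\|u\|^2-\|\mathbf Su\|^2\big)\ge\mathcal D(u). \tag{9}$$

Second, if $v_i\ge v_0\ge0$ for all $i$, then
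$$\mathcal D(\chi v)\ge v_0^2\big(6-2\sqrt\Delta\big)\Delta . \tag{10}$$
To see this, put $f=\mathbf Bv/n$, so that $\mathbf S(\chi v)=\chi(\langle v\rangle-2f)$. Since $f_i\ge v_0\Delta_i$ and $\langle v\rangle-f_i\ge v_0(1-\Delta_i)$,
$$\mathcal D(\chi v)=3\|v-\langle v\rangle\|^2+4\langle vf\rangle+4\big\langle f(\langle v\rangle-f)\big\rangle\ge4v_0^2\Big(2\Delta-\frac1n\sum_i\Delta_i^2\Big).$$
Now use the usual triangle count. Summing $\Delta_i+\Delta_j\le1+(\mathbf B^2)_{ij}/n$ over ordered pairs with $B_{ij}=1$ gives
$$\frac2n\sum_i\Delta_i^2\le\Delta+n^{-3}\operatorname{tr}\mathbf B^3\le\Delta+\Delta^{3/2},$$
which proves (10).

Now take $u=w-\langle w\rangle$. By (6), (8) and $\|\mathbf S\mathbf 1\|=O(1/n)$, the vectors $\xi'$ and $b'$ are within $o(1)$ in norm of $\xi$ and $b-\langle b\rangle$. So (9) gives
$$(1+\kappa)^2X\le1+4\Gamma-4\langle b\rangle^2-\mathcal D(u)+o(1). \tag{11}$$
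This has the following consequence:
$$\Gamma\to0\ \text{ and }\ (1+\kappa)^2X\ge1-o(1)\quad\Longrightarrow\quad\rho\to\tfrac12\ \text{ and }\ \Delta\to0 . \tag{12}$$
Indeed, the hypotheses and (11) give $\langle b\rangle\to0$, so $\rho\to1/2$, and $\mathcal D(u)\to0$. Then $\mathbf Su=u+o(1)$ and $b'=\chi/2+o(1)$ in norm, so $u=\omega\chi+o(1)$. Thus $\mathcal D(\omega\chi)\to0$, and (10) gives $\Delta\to0$.

For $\mathbf K$ itself, all equilibrium vectors are constant on each side, $S_{ij}=\chi_i\chi_j/n$ and $\langle\chi\rangle=-1/n$. Hence $\mathbf Su=u+o(1)$, and the same computation gives
$$w=w_0+\omega_0\chi,\qquad\xi=\frac\chi{1+\kappa}+o(1),\qquad X=\frac{1+o(1)}{(1+\kappa)^2}, \tag{13}$$
with scalars $w_0=O(1)$ and $\omega_0=\omega+o(1)$.

**Step 3: Two possible limits.** Suppose $\lambda=\infty$, so that $T/N=o(\kappa)$. Then $\Omega(\mathbf G)\ge\Omega(\mathbf K)$ reads
$$\kappa X-(1+o(1))\Gamma\ge\frac{\kappa}{(1+\kappa)^2}-o(\kappa).$$
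Since $4\kappa/(1+\kappa)^2\le240/289<1$, this and (11) give both hypotheses of (12).

Suppose $\lambda<\infty$. Then $\kappa=O(1/n)$, and $\Omega(\mathbf G)\ge-O(1/n)$ gives $\Gamma\to0$. In norm, $w=\alpha+o(1)$ and $\xi=\alpha-\rho+\mathbf S\alpha+o(1)$. Since $|(\mathbf S\alpha)_i|\le\rho$ and $\langle\mathbf S\alpha\rangle=o(1)$,
$$T=2\rho+o(1),\qquad X\le\rho(1-\rho)+2\rho^2+\rho^2+o(1).$$
Also $X\le1+o(1)$ by (11). Therefore, for either value of $\theta$,
$$N\Omega(\mathbf G)\le\lambda X-2\rho+o(1)\le\psi(\rho)+o(1),\qquad\psi(\rho)=\lambda\min\{\rho+2\rho^2,1\}-2\rho .$$
On the other hand, $N\Omega(\mathbf R)\to0=\psi(0)$ and $N\Omega(\mathbf K)\to\lambda-1=\psi(1/2)$. The function $\psi$ is strictly decreasing on $[1/2,1]$. On $[0,1/2]$ it is strictly convex if $\lambda>0$ and strictly decreasing if $\lambda=0$.

Along a subsequence, then, either $\rho\to0$ and $\lambda\le1$, or $\rho\to1/2$ and $\lambda\ge1$. In the second case, comparison with $\mathbf K$ gives $X\ge1-o(1)$, so (12) applies. Two cases remain:

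- **(a)** $\lambda\le1$, $\Gamma\to0$ and $\rho\to0$.
- **(b)** $\lambda\ge1$, $\Gamma+\Delta\to0$ and $\rho\to1/2$.

**Step 4: In case (a), $\mathbf G$ is quasi-regular.** Here $\|a\|\to0$. Integrality gives $\|\mathbf Sa\|\le\|a\|_1\le\|a\|^2$. By (6) and (8), both $w$ and $\xi$ are within $o(\|a\|)$ of $a$ in norm. Hence
$$-n\Omega=(1+o(1))\sum_ia_i(a_i-1)+\frac{2-\lambda+o(1)}N\sum_ia_i^2 .$$
The same formula holds for $\mathbf R$, where the first sum is $0$ and the second is $0$ or $1$. For large $n$, the inequality $\Omega(\mathbf G)\ge\Omega(\mathbf R)$ therefore forces $a_i\in\{0,1\}$ for all $i$, with no more ones than $\mathbf R$ has. By parity, $\mathbf G$ is quasi-regular.

**Step 5: In case (b), $\mathbf G=\mathbf K$.** Put $\varepsilon=\Gamma+\Delta$, which may be as small as order $n^{-2}$. We compare $\mathbf G$ with $\mathbf K$ up to errors that are small relative to $\varepsilon$.

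*Sizes of the sides.* Let $j=|A|-(h-1)$. Let $\ell$ count the missing links between $A$ and $A^c$, and let $\ell_A$ and $\ell_{A^c}$ count the links inside them. Summing degrees over each side gives, with errors of at most $n\Gamma$,
$$2\ell_A-\ell=j|A|,\qquad2\ell_{A^c}-\ell=-j|A^c| .$$
The equation with nonpositive right side gives $\ell\ge(\frac12-o(1))n|j|-n\Gamma$. The other then gives $2(\ell_A+\ell_{A^c})\ge(1-o(1))n|j|-2n\Gamma$. Since $n^2\Delta=2(\ell+\ell_A+\ell_{A^c})$,
$$(2-o(1))\frac{|j|}n\le\Delta+\frac{4\Gamma}n . \tag{14}$$
If $\varepsilon=0$, then $j=0$ and $\mathbf G=\mathbf K$. Suppose instead that $\varepsilon>0$ along a subsequence.

*Differences from $\mathbf K$.* For an equilibrium vector $f$, let $\delta f_i$ be $f_i$ minus the value that $f$ takes in $\mathbf K$ at firms with the same $\alpha_i$. Thus $\delta a=a-\alpha$ and $w=w_0+\omega_0\chi+\delta w$. Subtracting the two versions of (6) gives, for a scalar $k$,
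$$\begin{aligned}\delta\xi_i&=\Big(1-\frac{2w_0}N\Big)\delta a_i+\frac nN\big((\mathbf S\,\delta w)_i-2\omega_0\chi_i\Delta_i\big)-\frac2N\delta w_i+k,\\ \delta w_i&=x_i\,\delta a_i-\kappa\Big(1-\frac{\alpha_i}h\Big)\delta\xi_i .\end{aligned}\tag{15}$$
Because $\xi$ has mean zero in both networks, (14) gives $\langle\delta\xi\rangle=O(\varepsilon)$. Eliminate $k$ by subtracting means, and note that
$$\|\mathbf S\,\delta w-\langle\mathbf S\,\delta w\rangle\|_1\le\|\mathbf S\,\delta w\|\le\|\delta w\|_1 .$$
We obtain $\|\delta\xi\|_1\le O(\varepsilon)+(1+4/N)\|\delta w\|_1$ and $\|\delta w\|_1\le O(\varepsilon)+\kappa\|\delta\xi\|_1$. So both norms, and $k$, are $O(\varepsilon)$. Returning to (15),
$$|\delta\xi_i|+|\delta w_i|=O(t_i),\qquad\text{where }t_i=|\delta a_i|+\Delta_i+\varepsilon\ \text{ and }\ \langle t+t^2\rangle=O(\varepsilon).$$

*The change in $X$.* Put $\hat u=\omega\chi+\delta w$ and $\hat\xi=\chi/(1+\kappa)+\delta\xi$. By (13) and (14),
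$$X(\mathbf G)-X(\mathbf K)=\|\hat\xi\|^2-(1+\kappa)^{-2}+o(\varepsilon).$$
Since $\frac12+\omega=\frac1{1+\kappa}$, equations (15) give, uniformly in $i$,
$$\hat\xi_i=b_i+(\mathbf S\hat u)_i+k+o(t_i),\qquad\hat u_i=b_i-\kappa\hat\xi_i+o(t_i).$$
So the vectors $\xi'$ and $b'$ that Step 2 associates with $\hat u$ differ from $\hat\xi$ and $b$ by a constant of size $O(\varepsilon)$ plus entries of size $o(t_i)$. Both $\hat\xi$ and $b$ have mean $o(1)$ and entries $O(1+t_i)$. The corresponding squared norms therefore differ by $o(\varepsilon)$.

The same equations give $\hat u_i=(1-\kappa)b_i-\kappa(\mathbf S\hat u)_i+o(|b_i|)$. Here $\chi_ib_i=|b_i|\ge1/2$ and $|(\mathbf S\hat u)_i|\le\|\hat u\|_1=\omega+o(1)$. Hence
$$\chi_i\hat u_i\ge\frac{1-\kappa}2-\kappa\omega-o(1)=\omega-o(1).$$
Applying (9) and (10) to $\hat u$ yields
$$(1+\kappa)^2\big(X(\mathbf G)-X(\mathbf K)\big)\le4\Gamma-6\omega^2\Delta+o(\varepsilon).$$
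Substituting in (7),
$$\Omega(\mathbf G)-\Omega(\mathbf K)\le-\Big(\frac{49}{289}-o(1)\Big)\Gamma-\kappa\Big(\frac{6\omega^2}{(1+\kappa)^2}-o(1)\Big)\Delta-\frac{T(\mathbf G)-T(\mathbf K)}N . \tag{16}$$

*The change in $T$.* The bounds above give $T(\mathbf G)-T(\mathbf K)=O(\varepsilon)$. If $\lambda=\infty$, the last term of (16) is $o(\kappa\varepsilon)$, so the right side is negative for large $n$.

If $1\le\lambda<\infty$, then $\kappa\to0$, $\omega\to1/2$ and $\theta\to1$. In $\mathbf K$ we have $w=\alpha+o(1)$, and (15) gives $|\delta w_i|\le2|\delta a_i|+o(t_i)$. Using (14),
$$T(\mathbf G)-T(\mathbf K)=\frac{2j}n+O(\Gamma)+o(\varepsilon)\ge-\Delta-O(\Gamma)-o(\varepsilon).$$
The right side of (16) is then at most
$$-\Big(\frac{49}{289}-o(1)\Big)\Gamma-\Big(\frac32\lambda-1-o(1)\Big)\frac\Delta N<0 .$$
In both cases $\Omega(\mathbf G)<\Omega(\mathbf K)$, which contradicts efficiency. Hence $\varepsilon=0$ for all large $n$, and $\mathbf G=\mathbf K$. ∎

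### A.5 Proof of Proposition 6

By (1), $x_i\le1+4\kappa$ in every network. Expanding (2) gives, uniformly over networks,
$$W=\frac12+\frac\Phi n+O(n^{-2}),\qquad\Phi=1+V-\varphi=\kappa+V-\kappa L .$$
Thus $\Phi\le\kappa+V$, and regular networks have $\Phi\le\kappa$. In terms of the centralities $\beta$ of A.1, we have $x=\beta/\langle\beta\rangle$ and $\varphi=1/\langle\beta\rangle$, so $\Phi=\langle\beta(\beta-1)\rangle/\langle\beta\rangle^2$.

Fix $\tau\in(1/2,1)$. Let $\lfloor\tau n\rfloor$ firms form a regular network of degree $2\lfloor n/4\rfloor$, and isolate the rest. Then $\beta_i\to1/(1-\kappa)$ for linked firms and $\beta_i\to1$ for isolated firms, so
$$\Phi\to\frac{\tau\kappa}{(1-\kappa+\tau\kappa)^2}.$$
At $\tau=1$ this expression equals $\kappa$ and has derivative $\kappa(1-2\kappa)<0$. For some $\tau<1$ it therefore exceeds $\kappa$ by a positive constant. This network dominates all regular networks for large $n$. An efficient network does at least as well, so its value of $V$ is bounded away from zero. ∎
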